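# Private Read and Write from One Shamir Polynomial: A Short Proof of the Jia–Jafar Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Jafar showed how to read and update one of $K$ files privately in secure coded storage, at costs that adapt to server dropouts. We give a short proof of their full theorem. The database is Shamir-shared at a single point $\gamma$ of an extension field, while the servers' points lie in the base field. Replacing some powers of $\gamma$ by powers of the variable shrinks every share by a factor $a$ and raises the degree by at most $a-1$. Reading and writing then become the same operation: multiply by the query and shrink. Each is verified by one degree count.

## 1. The theorem

We use the model of [1]. There are $N$ servers and $K$ submodels, each of $L$ symbols from $F=\mathbb F_q$. The submodels at time $t$ are the columns of a matrix $W^t$, and $W^0$ is uniform. In round $t$ a new user reads column $\theta_t$ and then adds an increment $\Delta_t$ to it:
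$$W^t=W^{t-1}+\Delta_t\,e_{\theta_t}^{\mathsf T}.$$
Here $e_\theta$ is a unit column vector. The matrix $W^0$, the sequence $(\theta_t)$, the sequence $(\Delta_t)$ and the private randomness are mutually independent. Users know nothing about earlier rounds, and servers do not communicate with each other.

In each round an arbitrary set of $s_r$ servers misses the read, and an arbitrary set $\mathcal D$ of $s_w$ servers misses the write. These sets are not random, may vary with $t$, and become public when their phase begins. The storage of the servers in $\mathcal D$ cannot change.

The *view* of a set of servers consists of everything they have stored and every message addressed to them so far. Given integers $K_c\ge1$ and $X,T,X_\Delta\ge0$, we require the following at every time $t$.

- **Correctness.** User $t$ recovers column $\theta_t$ of $W^{t-1}$. The current storage of any $K_c+X$ servers determines $W^t$.
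- **$X$-security.** The current storage of any $X$ servers is independent of $W^t$.
- **$T$-privacy.** The view of any $T$ servers is independent of $(\theta_1,\dots,\theta_t)$.
- **$X_\Delta$-security.** The view of any $X_\Delta$ servers is independent of $(\Delta_1,\dots,\Delta_t)$.

In [1] the last two conditions have the form $I(\text{secrets};\text{new messages}\mid\text{earlier view})=0$. Ours imply these by the chain rule.

The costs $D_t$ and $U_t$ are the numbers of symbols that user $t$ downloads and uploads, divided by $L$. The storage efficiency $\eta$ is $KL$ divided by the sum of the $q$-ary entropies of the servers' contents. Put
$$\tau_r=N-(K_c+X+T-1),\qquad \tau_w=X-(X_\Delta+T-1),\qquad \mu=\max(\tau_r,\tau_w).$$

**Theorem.** *Suppose $s_r<\tau_r$ and $s_w<\tau_w$ in every round. Let $q\ge N$, let $m\ge2$ be a common multiple of $K_c,1,2,\dots,\mu$, and let $m$ divide $L$. Then there is a scheme meeting all four requirements with*
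$$\eta=\frac{K_c}{N},\qquad D_t=\frac{N-s_r}{\tau_r-s_r},\qquad U_t=\frac{N-s_w}{\tau_w-s_w}+\varepsilon_t,\qquad 0\le\varepsilon_t\le \frac{NmK}{L}.$$

Fixing $m$ and letting $L/K\to\infty$ gives the costs of Theorem 1 of [1], which assumes $q\ge N+\max(\mu,K_c)$. Sections 3 and 4 contain the whole proof. They use only linear algebra, polynomial interpolation and the existence of $\mathbb F_{q^m}$.

## 2. Previous work and what is new

**Previous proofs.** To my knowledge, the only proof of the full theorem is that of Jia and Jafar [1]. Their scheme, ACSA-RW, uses cross-subspace alignment. It assigns poles and query noise cyclically to an array of symbols, and introduces three families of matrices: a packer, an unpacker and a null-shaper. The read is proved by expanding rational functions and inverting a Cauchy–Vandermonde matrix. The write needs a separate expansion in three stages.

Vithana and Ulukus [2] give a detailed treatment for non-colluding servers and $K_c=1$. It also uses several poles, a Cauchy–Vandermonde system, a null-shaper and separate lemmas for the write. For reading alone, there are formulations by Lagrange encoding [3] and by evaluation codes on curves [4], and a framework for an unknown number of stragglers [5]. Reading and updating a single message under dropouts, with no index to hide, is treated in [6].

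**Ideas used here.** Polynomial sharing is due to Shamir [7], ramp sharing to Blakley and Meadows [8], and multiplying sharings is classical [9]. From [1] we take two ideas: reuse the read query in the write, and make the update vanish at absent servers.

Saving bandwidth by working over a subfield comes from Reed–Solomon repair [10]. In particular, Tamo, Ye and Barg [11] use subspaces $V$ for which $V+\gamma V+\dots+\gamma^{a-1}V$ is the whole field. Repair ideas were applied to the download cost of Shamir-based retrieval in [12, 13]. Sharing extension-field secrets by base-field polynomials also appears in [14]. Our two lemmas are elementary forms of these ideas, and I claim no priority for them in isolation.

**What is new.** One local compression map produces both the answers and the storage update, and this suffices for the whole theorem.

| | Proof in [1] | This proof |
|---|---|---|
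| Location of data | cyclic array of poles, in two cases | one point $\gamma$ |
| Query | $\mu K_c$ sharings, reused cyclically | one sharing |
| Server operations | packer, unpacker, null-shaper | multiply and compress |
| Decoding | Cauchy–Vandermonde inversion | interpolation |
| Verification | separate expansions for read and write | one lemma, used twice |

The limiting costs are unchanged, and the weaker condition on $q$ is a by-product. Our query has $mK$ symbols per server, compared with $\mu K_cK$ in [1], and $m$ is exponential in $\mu$. Both overheads vanish in the limit of the theorem. The appendix shows that the same proof, run over a different ring, verifies ACSA-RW itself with its shorter queries.

## 3. Two lemmas

Choose distinct $\alpha_1,\dots,\alpha_N\in F$. Let $E=F(\gamma)$ be the extension of degree $m$. It has basis $1,\gamma,\dots,\gamma^{m-1}$, and $\gamma\notin F$. For $f\in E[x]$, call $f(\gamma)$ its *secret* and $f(\alpha_n)$ the *share* of server $n$.

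For a divisor $a$ of $m$, put $b_j=\gamma^{aj}$ for $0\le j<m/a$, and let $V_a$ be the $F$-span of the $b_j$. Then
$$\{\gamma^i b_j:\ 0\le i<a,\ 0\le j<m/a\}\ \text{ is a basis of } E \text{ over } F. \tag{1}$$
Write $V_a[x]_{<k}$ for the polynomials of degree less than $k$ with coefficients in $V_a$. Their shares lie in $V_a$, so a share takes only $m/a$ symbols.

**Lemma 1 (sharing).** *For any set $I$ of $d$ servers, the map $f\mapsto\big(f(\gamma),(f(\alpha_n))_{n\in I}\big)$ is a bijection from $V_a[x]_{<a+d}$ to $E\times V_a^{\,I}$.*

*Proof.* The map is $F$-linear and both spaces have dimension $(a+d)m/a$. Suppose $f=\sum_j f_jb_j$, with $f_j\in F[x]$, is in its kernel. Each $f_j$ vanishes at $\alpha_n$ for $n\in I$. So $f_j=hg_j$, where $h=\prod_{n\in I}(x-\alpha_n)$ and $\deg g_j<a$. Since $f(\gamma)=0$ and $h(\gamma)$ is invertible, $\sum_j g_j(\gamma)b_j=0$. By (1), every $g_j$ is zero. ∎

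For $d\le N$, an *$(a,d)$-sharing* of $e\in E$ is a uniformly random $f\in V_a[x]_{<a+d}$ with secret $e$. By Lemma 1, any $d$ of its shares are independent and uniform, whatever $e$ is.

Next we define compression. By (1), each $f\in E[x]$ has a unique expression as on the left below, with $f_{ij}\in F[x]$. Replace $\gamma^i$ by $x^i$:
$$f=\sum_{i<a}\sum_j f_{ij}(x)\,\gamma^i\,b_j,\qquad C_af=\sum_{i<a}\sum_j f_{ij}(x)\,x^i\,b_j .$$

**Lemma 2 (compression).**

1. *$C_af$ has coefficients in $V_a$ and degree less than $\deg f+a$.*
2. *$C_af$ has the same secret as $f$.*
3. *Each server's share of $C_af$ is a fixed $F$-linear function of its share of $f$.*

*Proof.* Part 1 is visible in the formula. For part 2, set $x=\gamma$. For part 3, the coordinates of $f(\alpha_n)$ in the basis (1) are the scalars $f_{ij}(\alpha_n)\in F$, and $(C_af)(\alpha_n)=\sum_{i,j}f_{ij}(\alpha_n)\alpha_n^ib_j$. ∎

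For example, when $m=a=2$, server $n$ replaces its two-symbol share $u+v\gamma$ by the single symbol $u+v\alpha_n$.

## 4. Proof of the theorem

Identify $F^L$ with $E^{L/m}$. Then $W^t$ is an $(L/m)\times K$ matrix over $E$, and $\Delta_t$ is a column. Matrices are shared and compressed entry by entry, and every sharing uses fresh randomness.

**Storage.** Let $S^0$ be a $(K_c,X)$-sharing of $W^0$. We maintain this invariant:

> Server $n$ stores $S^t(\alpha_n)$, where $S^t$ has entries in $V_{K_c}[x]_{<K_c+X}$ and $S^t(\gamma)=W^t$.

Thus each server stores $KL/K_c$ symbols, and any $K_c+X$ servers can interpolate $S^t$ and recover $W^t$.

Fix a round $t$, and put $r=\tau_r-s_r$ and $w=\tau_w-s_w$. Both lie in $\{1,\dots,\mu\}$, so both divide $m$. Their positivity also gives $X+T<N$ and $s_w+X_\Delta\le X$, so all our sharings have $d\le N$.

**Query.** The user draws a $(1,T)$-sharing $Q$ of $e_{\theta_t}$, so $\deg Q\le T$. Each server receives its share when it is first contacted in the round. This costs at most $NmK$ symbols in total, which accounts for $\varepsilon_t$.

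**Read.** Each available server returns its share of
$$\boxed{\,C_r\big(S^{t-1}Q\big).\,}$$
By Lemma 2, the server can compute this share from its shares of $S^{t-1}$ and $Q$. The secret is $W^{t-1}e_{\theta_t}$, the desired submodel. The degree is less than
$$(K_c+X-1)+T+r=N-s_r .$$
So the user interpolates the $N-s_r$ answers and evaluates at $\gamma$. Each answer has $L/r$ symbols, which gives $D_t=(N-s_r)/r$.

**Write.** The user draws a $(w,\,s_w+X_\Delta)$-sharing $P$ of $\Delta_t$, conditioned on the shares in $\mathcal D$ being zero. By Lemma 1 this is possible, and any $X_\Delta$ other shares remain independent and uniform. Also
$$\deg P\le w+s_w+X_\Delta-1=X-T.$$
Each available server receives its share of $L/w$ symbols, which gives $U_t=(N-s_w)/w+\varepsilon_t$. Set
$$\boxed{\,S^t=S^{t-1}+C_{K_c}\big(PQ^{\mathsf T}\big).\,}$$
By Lemma 2, the added term has secret $\Delta_te_{\theta_t}^{\mathsf T}$, coefficients in $V_{K_c}$, and degree less than
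$$(X-T)+T+K_c=K_c+X .$$
Its $n$th share is a linear function of $P(\alpha_n)Q(\alpha_n)^{\mathsf T}$. An available server computes this share and adds it to its storage. For $n\in\mathcal D$ the share is zero, so that server already holds $S^t(\alpha_n)$. The invariant is preserved.

**Secrecy.** Write $\boldsymbol\theta,\boldsymbol\Delta,\mathbf Q,\mathbf P$ for the sequences over rounds $1,\dots,t$. Given the inputs $(W^0,\boldsymbol\theta,\boldsymbol\Delta)$, the sharing $S^0$ and all sharings in $\mathbf Q$ and $\mathbf P$ are independent. The view of a set of servers is a function of its shares of $S^0$, $\mathbf Q$ and $\mathbf P$.

- *$X$-security.* Condition on the inputs, $\mathbf Q$ and $\mathbf P$. This fixes $W^t$ and $S^t-S^0$, and leaves any $X$ shares of $S^0$ uniform. Hence any $X$ shares of $S^t$ are uniform and independent of $W^t$.
- *$T$-privacy.* The shares of $\mathbf Q$ at $T$ servers are uniform given the inputs, $S^0$ and $\mathbf P$. So they are independent of $(\boldsymbol\theta,S^0,\mathbf P)$. The pair $(S^0,\mathbf P)$ is generated from $W^0$, $\boldsymbol\Delta$ and fresh randomness, so it is independent of $\boldsymbol\theta$. Together these facts make the view independent of $\boldsymbol\theta$.
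- *$X_\Delta$-security.* Given the inputs, $S^0$ and $\mathbf Q$, the shares of $\mathbf P$ at $X_\Delta$ servers have a fixed distribution: zero at dropouts and uniform elsewhere. The pair $(S^0,\mathbf Q)$ is independent of $\boldsymbol\Delta$. As before, the view is independent of $\boldsymbol\Delta$.

**Efficiency.** Since $W^0$ is uniform, $S^0$ is a uniform matrix over $V_{K_c}[x]_{<K_c+X}$. So is $S^t$, because $S^t-S^0$ is independent of $S^0$. Each stored share is therefore uniform, with entropy $KL/K_c$. Hence $\eta=K_c/N$. ∎

## Appendix. The same proof verifies ACSA-RW itself

Theorem 1 of [1] names a particular scheme. We show that our argument covers that scheme too. Nothing above depends on this appendix.

**The scheme of [1].** Let $L=JK_c$, with $J$ divisible by $1,\dots,\mu$. Index the symbols by cells $c=(j,i)\in[J]\times[K_c]$. Put $M=\max(\mu,K_c)$, and choose distinct $\tilde f_1,\dots,\tilde f_M\in F$ different from the $\alpha_n$.

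Cell $(j,i)$ has the pole $f_c=\tilde f_{1\pm(\bar\jmath-i)}$. Here $\bar\jmath\in[\mu]$ is $j$ modulo $\mu$, the subscript is taken modulo $M$, and the sign is $+$ exactly when $\mu\ge K_c$.

Partition the cells in three ways: into rows $A$, into vertical runs $B$ of length $r$, and into vertical runs $G$ of length $w$. Write $A(c)$ and $G(c)$ for the blocks containing $c$. The poles within any block $H$ are distinct, because $K_c\le M$ and $r,w\le\mu\le M$. Put
$$\pi_H=\prod_{c\in H}(x-f_c),\qquad \ell_{H,c}=\frac{\pi_H}{(x-f_c)\,\pi_H'(f_c)},\qquad \omega=\prod_{n\in\mathcal D}(x-\alpha_n).$$

The storage, increment and query of server $n$ are the values at $\alpha_n$ of
$$\sigma_A=\sum_{c\in A}\frac{W_c}{x-f_c}+Z_A,\qquad p_G=\sum_{c\in G}\frac{\Delta_c}{x-f_c}+Z'_G,\qquad Q_c=e_\theta+(x-f_c)Z''_c .$$
The noise polynomials are uniform of degrees less than $X$, $X_\Delta$ and $T$ respectively. They are independent, except that $Z''_{(j,i)}$ has period $\mu$ in $j$. The answer for $B$ and the update to $\sigma_A$ are the values at $\alpha_n$ of
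$$\sum_{c\in B}\ell_{A(c),c}\,\sigma_{A(c)}Q_c \qquad\text{and}\qquad \sum_{c\in A}\frac{\omega}{\omega(f_c)}\,\ell_{G(c),c}\,p_{G(c)}Q_c^{\mathsf T}. \tag{2}$$

**The identification.** Lemmas 1 and 2 need only a commutative $F$-algebra $E$, invertibility of each $\gamma-\alpha_n$, and property (1). Interpolation at the $\alpha_n$ works coordinatewise in any such algebra.

Take $E=F^L$ with coordinatewise multiplication, and $\gamma=(f_c)_c$. For each partition use one vector $b_H$ per block, supported on $H$. Its entry at $c\in H$ is $1/\pi_H'(f_c)$ for storage and read blocks, and $1/(\omega(f_c)\pi_H'(f_c))$ for write blocks. Property (1) holds because a polynomial of degree less than $|H|$ is determined by its values at the poles of $H$. Put
$$S=\sum_A\pi_A\sigma_A\,b_A,\qquad P=\sum_G\omega\,\pi_G\,p_G\,b_G,\qquad Q=(Q_c)_c .$$

Then $S(\gamma)=W$, $P(\gamma)=\Delta$ and $Q(\gamma)=e_\theta$. As the noise varies, the initial $S$ and each $P$ range uniformly over the polynomials allowed in Section 4. Also $\deg Q\le T$. The entries of any $T$ shares of $Q$ are independent uniform $\mu$-periodic vectors, whatever $\theta$ is. This is because $T$ values of $Z''_c$ are uniform and the factors $\alpha_n-f_c$ are nonzero and periodic. So the secrecy argument applies, and a query takes $\mu K_cK$ symbols.

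Finally, let $H$ be a storage or read block. By Lagrange interpolation, the coefficient of $b_H$ in the compression of $h=(h_c)_c\in E[x]$ is
$$\sum_{c\in H}\ell_{H,c}\,\pi'_H(f_c)\,h_c=\pi_H\sum_{c\in H}\frac{h_c}{x-f_c}.$$
For $h=SQ$ and $H=B$, this is $\pi_B$ times the first expression in (2). For $h=PQ^{\mathsf T}$ and $H=A$, it is $\pi_A$ times the second.

Thus every symbol stored or sent in ACSA-RW equals the corresponding symbol of Section 4, run over this ring, up to a public nonzero scalar. ACSA-RW therefore meets all four requirements at the stated limiting costs whenever $q\ge N+\max(\mu,K_c)$. ∎
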